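\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\re}{\operatorname{Re}}

\title{A Short Proof of the Bochner-Type Classification of\\
Orthogonal Polynomials on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borrego--Morell recently determined the positive measures on the unit
circle whose monic orthogonal polynomials solve
\[
  \theta(z)\Phi_n''+(c_n-b_nz)\Phi_n'+\lambda_n\Phi_n=0,
  \qquad \theta\in\{1,z,z(1-z),z^2\}.
\]
We give a short elementary proof of the whole theorem, including the
list of admissible coefficients and the version in which the equation
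is assumed only for large $n$. One argument covers the three leading
coefficients that vanish at the origin: the inverse Szeg\H{o}
recurrence is a linear relation among three hypergeometric sequences,
and a degree count determines its form. The case $\theta=1$ is ruled
out by a $3\times3$ Wronskian.
\end{abstract}

\section{Introduction}

Bochner's theorem~\cite{Bochner} singles out the Hermite, Laguerre and
Jacobi polynomials, among those orthogonal for a positive measure on
the real line, as the eigenfunctions of a second-order differential
operator. For orthogonal polynomials on the unit circle (OPUC), a fixed
operator yields only the monomials; see~\cite[Proposition~2.2]{BM},
where the observation is attributed to Cachafeiro and Su\'arez. The
problem becomes nontrivial when only the leading coefficient is fixed,
as in
\begin{equation}\label{eq:DE}
  \theta(z)\Phi_n''(z)+(c_n-b_nz)\Phi_n'(z)+\lambda_n\Phi_n(z)=0,
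  \qquad b_n,c_n,\lambda_n\in\mathbb C.
\end{equation}

The principal example, with $\theta=z(1-z)$, is the hypergeometric
family that goes back to Askey~\cite{Askey} and was studied by Sri
Ranga~\cite{SR}. Borrego--Morell and Sri Ranga~\cite{BMSR} obtained
conditional characterizations of it and conjectured a classification.
Borrego--Morell~\cite{BM} corrected the conjecture by adding the
Poisson measures, and solved the problem for
$\theta\in\{1,z,z(1-z),z^2\}$. The sequel~\cite{BM2} transfers that
result to Laurent polynomials and constructs third-order examples. We
know of no earlier proof of the classification other than the one
in~\cite{BM}, which treats each of the four leading coefficients
separately.

This note gives a much shorter proof. Its main step is as follows. If
$\theta(0)=0$, the coefficients of $\Phi_n$, divided by binomial
coefficients, have consecutive ratios given by a rational function of
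degree at most one. The inverse Szeg\H{o} recurrence becomes a relation
$u_k-w_k=kv_k$ among three such sequences. Removing a common factor
turns it into a polynomial identity $U-W=xV$, and a count of
cancellations shows that $V$ is constant. This forces $\theta=z(1-z)$
and produces the hypergeometric family at the same time.

Section~\ref{sec:prelim} states the theorem and compares the two
proofs. Section~\ref{sec:proof} contains the proof, and
Section~\ref{sec:final} comments on the scope of the result. No result
of~\cite{BM} is used.

\section{Preliminaries and statement of the result}\label{sec:prelim}

Throughout, $\mu$ is a probability measure of infinite support on the
unit circle $\mathbb T$, and $\Phi_n$ are its monic OPUC. Put
$\delta_n=\Phi_n(0)$ and
$\Phi_n^*(z)=z^n\overline{\Phi_n(1/\overline z)}$. We need only the
following facts from the general theory~\cite[Chapter~1]{Simon}. The
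sequence $(\Phi_n)$ determines $\mu$. For $n\ge1$ the zeros of $\Phi_n$
lie in the open unit disk $\mathbb D$, so $|\delta_n|<1$ and
$\Phi_n,\Phi_n^*$ have no common zero. Finally, the Szeg\H{o}
recurrence and its inverse read
\begin{align}
  \Phi_n&=z\Phi_{n-1}+\delta_n\Phi_{n-1}^*,\label{eq:Sz}\\
  \Phi_n-\delta_n\Phi_n^*&=(1-|\delta_n|^2)\,z\Phi_{n-1}.\label{eq:inv}
\end{align}
By \eqref{eq:inv}, $\Phi_n$ determines every $\Phi_j$ with $j<n$. The
numbers $-\overline{\delta_n}$, $n\ge1$, are the Verblunsky
coefficients.

We shall also use the finite-difference identity
\begin{equation}\label{eq:diff}
  \sum_{k=0}^n(-1)^k\binom nk p(k)=0
  \qquad\text{for every polynomial $p$ with }\deg p<n.
\end{equation}

\subsection{Statement of the result}

Apart from Lebesgue measure $d\varphi/2\pi$, for which $\Phi_n=z^n$,
two families occur. With $0<\varphi<2\pi$ and a normalizing constant
$C_q$, they are
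\begin{align*}
  d\mu_{m,a}&=\frac{1-|a|^2}{|e^{im\varphi}-a|^2}\frac{d\varphi}{2\pi},
     && m\ge1,\quad 0<|a|<1,\\
  d\nu_q&=C_q\,e^{(\pi-\varphi)\operatorname{Im}q}
          |1-e^{i\varphi}|^{2\re q}\frac{d\varphi}{2\pi},
     && \re q>-\tfrac12,\quad q\ne0.
\end{align*}
Their orthogonal polynomials are well known~\cite{Simon,SR}. We include
the short verification.

\begin{proposition}[The two families]\label{prop:families}
The monic OPUC of $\mu_{m,a}$ are $\Pi_n^{(m,a)}=z^n$ for $n<m$ and
$\Pi_n^{(m,a)}=z^{n-m}(z^m-a)$ for $n\ge m$. Those of $\nu_q$ are
\begin{equation}\label{eq:P}
\begin{split}
  P_n^{(q)}(z)&=\frac{(q+\overline q+1)_n}{(q+1)_n}\,
      {}_2F_1(-n,q+1;q+\overline q+1;1-z)\\
    &=\sum_{k=0}^n\binom nk
      \frac{(q+1)_k(\overline q)_{n-k}}{(q+1)_n}\,z^k.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The moment $\int z^k\,d\mu_{m,a}$ is zero if $m\nmid k$, and is
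$a^{k/m}$ if $k\ge0$ and $m\mid k$. This gives the first assertion.

The two expressions in \eqref{eq:P} agree by the Chu--Vandermonde
identity. If $\omega$ is the density of $\nu_q$ and $z=e^{i\varphi}$,
then
\[
  \frac{d}{d\varphi}\bigl[z^k(1-z)\omega\bigr]
   =iz^k\bigl[k-\overline q-(k+q+1)z\bigr]\omega,
\]
and $(1-z)\omega$ tends to zero at both endpoints. Hence the moments
$M_k=\int z^k\,d\nu_q$ satisfy $(k+q+1)M_{k+1}=(k-\overline q)M_k$ for
$k\in\mathbb Z$. Let $q\notin\mathbb Z$ and $0\le j<n$. Comparing the
ratios of consecutive terms, we find
\[
  (q+1)_k(\overline q)_{n-k}M_{k-j}
  =C(-1)^k(k-j+q+1)_j\,(k+1-n-\overline q)_{n-1-j},\qquad 0\le k\le n,
\]
with $C$ independent of $k$. So $\int P_n^{(q)}z^{-j}\,d\nu_q=0$ by
\eqref{eq:diff}. Integer $q$ follows by continuity.
\end{proof}

The case $N_0=1$ of the next statement is the main theorem
of~\cite[Theorem~2.3]{BM}. The case of general $N_0$
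is~\cite[Remark~2.4]{BM}.

\begin{theorem}[Borrego--Morell]\label{thm:main}
Let $\theta\in\{1,z,z(1-z),z^2\}$, let $\theta_2$ be its coefficient of
$z^2$, and let $N_0\ge1$. The monic OPUC of $\mu$ satisfy an equation
\eqref{eq:DE} in each degree $n\ge N_0$ if and only if $(\theta,\mu)$
appears in Table~\ref{tab:main}. Such a measure is therefore absolutely
continuous.

For a pair in the table and any $n\ge1$, equation \eqref{eq:DE} holds
if and only if
\begin{equation}\label{eq:lambda}
  \lambda_n=n\bigl(b_n-\theta_2(n-1)\bigr)
\end{equation}
and either $n\ge2$ and $b_n,c_n$ are as tabulated, or $n=1$ and
$c_1=-b_1\Phi_1(0)$.
\end{theorem}

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
\hline
$\theta$ & $\mu$ & $\Phi_n$ $(n\ge1)$ & $b_n$ $(n\ge2)$ & $c_n$ $(n\ge2)$\\
\hline
$z$, $z(1-z)$ & Lebesgue & $z^n$ & free & $1-n$\\
$z$ & $\mu_{1,a}$ & $z^{n-1}(z-a)$ & $n/a$ & $2-n$\\
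$z(1-z)$ & $\mu_{1,a}$ & $z^{n-1}(z-a)$ & $2-2n+n/a$ & $2-n$\\
$z(1-z)$ & $\nu_q$ & $P_n^{(q)}$ & $q+2-n$ & $1-n-\overline q$\\
$z^2$ & Lebesgue & $z^n$ & free & $0$\\
$z^2$ & $\mu_{m,a}$ & $\Pi_n^{(m,a)}$
   & free if $n<m$;\ \ $2n-m-1$ if $n\ge m$ & $0$\\
\hline
\end{tabular}
\caption{The admissible pairs. There is none with $\theta=1$.}
\label{tab:main}
\end{table}

\subsection{Relation with the original proof}

In~\cite{BM}, the case $\theta=1$ rests on estimates for Hermite zeros,
a bootstrap to exponential decay of $\delta_n$, and the asymptotics of
four power sums. Each of the other three cases has its own elimination
argument. The case $\theta=z(1-z)$ also requires the exclusion of
resonance (nonuniqueness of the monic solution) and of vanishing
$\delta_n$ in all large degrees. It then reduces to fourteen
alternatives for the parameters, thirteen of which must be refuted.
Here Proposition~\ref{prop:H} replaces the asymptotic analysis, and
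Lemma~\ref{lem:count} with Proposition~\ref{prop:rigid} replaces the
three eliminations and the list of alternatives. Since we run the
recurrence downwards, exceptional degrees need not be excluded: it is
enough to find infinitely many good ones.

Several ideas are retained from~\cite{BM}: the division into finitely
and infinitely many nonzero $\delta_n$, the passage from ratios of
coefficients to rational identities in the index, the use of the
Gauss--Lucas theorem at a resonance, the evaluation at $z=1$ that gives
$\re q>-\frac12$, and the recovery of $q$ from $\delta_1$. The other
tools also have precedents. That a linear relation among hypergeometric
terms forces rational quotients is standard in symbolic
summation~\cite{PWZ}. Lemma~\ref{lem:count} is in the spirit of the
Stothers--Mason theorem and its difference analogue~\cite{IKLT}.
Bounding the order of a zero of an exponential sum by a Wronskian is a
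classical device; see~\cite{VP}.

\section{Proof of the result}\label{sec:proof}

Until the final proof of Theorem~\ref{thm:main}, we assume
\eqref{eq:DE} for all $n\ge N_0$. The coefficient of $z^n$ in
\eqref{eq:DE} gives \eqref{eq:lambda}.

\subsection{Exclusion of the case $\theta=1$}

\begin{proposition}[No constant leading coefficient]\label{prop:H}
The case $\theta=1$ does not occur.
\end{proposition}

\begin{proof}
Suppose $\theta=1$, and let $D=d/dz$. Every polynomial of degree at
most $n$ can be written as $E(D)z^n$, with a power series $E(t)$ that
is unique modulo $t^{n+1}$. We use the operator identity
\begin{equation}\label{eq:comm}
  z\,E(D)=E(D)\,z-E'(D).
\end{equation}
Let $n\ge\max\{2,N_0\}$ and $\Phi_n=E(D)z^n$, so that $E(0)=1$. By
\eqref{eq:comm}, $n\Phi_n-z\Phi_n'=DE'(D)z^n$, and \eqref{eq:DE}
becomes $b_nE'+(c_n+t)E=O(t^n)$. As $n\ge2$, this forces $b_n\ne0$ and
gives the familiar representation of Hermite polynomials
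\[
  \Phi_n=e^{h_n(D)}z^n,\qquad h_n(t)=-\frac{c_nt+t^2/2}{b_n}.
\]

The equation has no finite singular point, so $\Phi_n$ has no double
zero at the origin. By \eqref{eq:Sz} we may therefore fix
$n\ge\max\{9,N_0+1\}$ with $\delta_n\ne0$. Eliminating $\Phi_n^*$
between \eqref{eq:Sz} at degree $n+1$ and \eqref{eq:inv} gives
constants $\kappa,\kappa'$ with
\[
  \Phi_{n+1}-(z+\kappa)\Phi_n+\kappa' z\Phi_{n-1}=0.
\]
By \eqref{eq:comm}, the polynomials $\Phi_{n+1}$, $(z+\kappa)\Phi_n$
and $z\Phi_{n-1}$ equal $f_i(D)z^{n+1}$, $i=1,2,3$, where
\[
  f_1=e^{h_{n+1}},\qquad
  f_2=\Bigl(1+\frac{t(\kappa-h_n')}{n+1}\Bigr)e^{h_n},\qquad
  f_3=\frac{t}{n+1}\Bigl(1-\frac{th_{n-1}'}{n}\Bigr)e^{h_{n-1}}.
\]
Thus $f_1-f_2+\kappa'f_3=O(t^{n+2})$, and the Wronskian of
$f_1,f_2,f_3$ is $O(t^n)$.

The polynomial factors of $f_1,f_2,f_3$ have the distinct degrees
$0,2,3$, and exponentials of distinct polynomials without constant term
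are linearly independent over $\mathbb C[t]$. Hence $f_1,f_2,f_3$ are
linearly independent over $\mathbb C$, whether or not some exponents
coincide. Their Wronskian is therefore $e^{h_{n+1}+h_n+h_{n-1}}$ times
a nonzero polynomial, whose degree is at most $(0+2+3)+(0+1+2)=8$. This
contradicts $n\ge9$.
\end{proof}

\subsection{The coefficient recurrence}

From now on $\theta=\theta_1z+\theta_2z^2$, where $(\theta_1,\theta_2)$
is $(1,0)$, $(1,-1)$ or $(0,1)$. Write
\[
  \Phi_n(z)=\sum_{k=0}^n\binom nk u_{n,k}z^k,\qquad
  \xi_n(x)=\theta_1x+c_n,\qquad \eta_n(x)=\theta_2(x+n-1)-b_n.
\]
Then $u_{n,0}=\delta_n$ and $u_{n,n}=1$. Given \eqref{eq:lambda},
equation \eqref{eq:DE} is equivalent to
\begin{equation}\label{eq:rec}
  \xi_n(k)\,u_{n,k+1}=\eta_n(k)\,u_{n,k},\qquad 0\le k<n.
\end{equation}
When $n$ is fixed we abbreviate
\[
  u_k=u_{n,k},\qquad w_k=\delta_n\overline{u_{n,n-k}},\qquad
  v_k=\frac{1-|\delta_n|^2}{n}\,u_{n-1,k-1}.
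\]
In this notation the inverse recurrence \eqref{eq:inv} says that
\begin{equation}\label{eq:uvw}
  u_k-w_k=kv_k,\qquad 1\le k\le n.
\end{equation}

\subsection{Finitely many nonzero Verblunsky coefficients}

\begin{proposition}[The finite case]\label{prop:finite}
Suppose that $m\ge1$, $\delta_m=-a\ne0$, and $\delta_n=0$ for $n>m$.
Then $\mu=\mu_{m,a}$, and $m=1$ unless $\theta=z^2$.
\end{proposition}

\begin{proof}
Write $\Phi_m=\sum p_iz^i$ and let $n=m+j$ with $j$ large, so that
$\Phi_n=z^j\Phi_m$. At $k=j-1$, \eqref{eq:rec} gives $\xi_n(j-1)=0$. At
$k=j+i$ it then reads
\[
  \theta_1(i+1)(j+i+1)\,p_{i+1}
   =(m-i)\bigl(\eta_n(j)+\theta_2i\bigr)p_i,\qquad 0\le i<m.
\]
If $\theta=z^2$, the case $i=0$ gives $\eta_n(j)=0$, and the other
cases give $p_i=0$ for $0<i<m$. If $\theta_1=1$, the cases $i=0$ and
$i=m-1$ give
\[
  m(j+m)=\Bigl((j+1)\frac{p_1}{mp_0}+\theta_2(m-1)\Bigr)p_{m-1}.
\]
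Both sides are affine in $j$, so we may set $j=-1$ and obtain
$(m-1)(m-\theta_2p_{m-1})=0$. The zeros of $\Phi_m$ lie in $\mathbb D$,
so $|p_{m-1}|<m$ and hence $m=1$. In either case $\Phi_m=z^m-a$. Thus
$\Phi_n=\Pi_n^{(m,a)}$ for $n\ge m$, and by \eqref{eq:inv} for all $n$.
\end{proof}

\subsection{Infinitely many nonzero Verblunsky coefficients}

Call a degree $n\ge N_0$ \emph{regular} if $\delta_n\ne0$ and
$\eta_n(k)\ne0$ for $0\le k<n$. In that case \eqref{eq:rec} shows
inductively that $\xi_n(k)\ne0$ and $u_{n,k+1}\ne0$ for $0\le k<n$.

\begin{lemma}[Existence of regular degrees]\label{lem:regular}
If $\delta_n\ne0$ for infinitely many $n$, then infinitely many degrees
are regular.
\end{lemma}

\begin{proof}
Let $n\ge\max\{2,N_0\}$ be a degree with $\delta_n\ne0$ that is not
regular. Let $r$ be the least zero of $\eta_n$ in $\{0,\dots,n-1\}$.
Then $u_0,\dots,u_r\ne0$ by \eqref{eq:rec}. There are two cases.

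(a) $r\le n-2$. When \eqref{eq:DE} is differentiated $r$ times, the
coefficient of $\Phi_n^{(r)}$ is $-(n-r)\eta_n(r)=0$. So
$y=\Phi_n^{(r+1)}$ solves $\theta y'+(r\theta'+c_n-b_nz)y=0$ and can
vanish only where $\theta$ does. Its zeros lie in $\mathbb D$ by the
Gauss--Lucas theorem, so $y$ is a monomial. Hence
$u_{r+1}=\dots=u_{n-1}=0$.

(b) $r=n-1$. Then \eqref{eq:rec} gives $\xi_n(n-1)=0$, and so it
reduces to $\theta_1u_{k+1}=\theta_2u_k$ for $k<n-1$. As $u_0u_1\ne0$,
we get $\theta=z(1-z)$ and $u_k=(-1)^k\delta_n$ for $k<n$.

In both cases $|u_{n-1}|$ is $0$ or $|u_0|$. Consequently,
\begin{equation}\label{eq:test}
  \text{every }\ell\ge\max\{2,N_0\}\text{ with }
  0<|u_{\ell,\ell-1}|<|u_{\ell,0}|\text{ is regular.}
\end{equation}

Now assume in addition that $n>\max\{2,N_0\}$ and that
$\delta_1,\dots,\delta_{n-1}$ are not all zero. We show that $n-1$ is
regular, which proves the lemma. If $r=0$, then $\Phi_n=z^n+\delta_n$,
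and \eqref{eq:inv} gives $\Phi_j=z^j$ for all $j<n$, contrary to
assumption. So $u_1\ne0$. By \eqref{eq:uvw}, in case~(a) we have
$v_1=u_1$ and $(n-1)v_{n-1}=-\delta_n\overline{u_1}$. In case~(b) we
have $kv_k=(-1)^k\delta_n(1-(-1)^n\overline{\delta_n})$ for $1\le k<n$.
Either way $0<|v_{n-1}|<|v_1|$, and \eqref{eq:test} applies with
$\ell=n-1$.
\end{proof}

For a rational function $f$, put $f^+(x)=f(x+1)$, and let $\overline f$
be obtained by conjugating the coefficients. The degree of $f$ is the
larger of the degrees of its numerator and denominator in lowest terms.
Two rational functions of degree at most $d$ that agree at more than
$2d$ points are equal.

\begin{lemma}[Counting cancellations]\label{lem:count}
Let $X_1,X_2,X_3$ be pairwise coprime nonconstant polynomials and
$\Gamma$ a nonzero rational function. If each $\Gamma X_i^+/X_i$ has
degree at most one, then $\Gamma$ is constant.
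\end{lemma}

\begin{proof}
Write $\Gamma=A/B$ and $X_i^+/X_i=A_i/B_i$ in lowest terms. Then
$\deg A_i=\deg B_i\ge1$, and $\Gamma X_i^+/X_i$ has degree
$\deg\Gamma+\deg A_i-e_i$, where
\[
  e_i=\deg\gcd(A,B_i)+\deg\gcd(B,A_i).
\]
Hence $e_i\ge\deg\Gamma$. The $A_i$ are pairwise coprime, and so are
the $B_i$. Therefore
\[
  3\deg\Gamma\le e_1+e_2+e_3\le\deg A+\deg B\le2\deg\Gamma.\qedhere
\]
\end{proof}

\begin{proposition}[Rigidity at a regular degree]\label{prop:rigid}
If $n\ge\max\{20,N_0+1\}$ is regular, then $\theta=z(1-z)$ and
$\Phi_{n-1}=P_{n-1}^{(q)}$ for some $q\ne0$ with $\re q>-\frac12$.
\end{proposition}

\begin{proof}
Put
\[
  R=\frac{\eta_n}{\xi_n},\qquad S(x)=\frac1{\overline R(n-1-x)},\qquad
  \xi(x)=\xi_{n-1}(x-1),\qquad \eta(x)=\eta_{n-1}(x-1).
\]
The functions $R,S$ have degree at most one, and they are finite and
nonzero at $0,\dots,n-1$. The polynomials $\xi,\eta$ are not both zero.
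By \eqref{eq:rec},
\begin{gather}
  u_{k+1}=R(k)u_k,\qquad w_{k+1}=S(k)w_k\qquad(0\le k<n),\notag\\
  \xi(k)v_{k+1}=\eta(k)v_k\qquad(1\le k<n).\label{eq:v}
\end{gather}
The nonzero numbers $g_k=u_k/w_k$, $0\le k\le n$, satisfy
\begin{equation}\label{eq:gk}
  g_0=1,\qquad S(k)g_{k+1}=R(k)g_k,\qquad
  g_k\overline{g_{n-k}}=|\delta_n|^{-2}>1.
\end{equation}

\emph{Step 1: $g_k$ is a rational function of $k$.}
Substituting \eqref{eq:uvw} in \eqref{eq:v} and multiplying by
$k(k+1)/w_k$ gives $F(k)g_k=G(k)$ for $1\le k<n$, where
\[
  F=x\xi R-(x+1)\eta,\qquad G=x\xi S-(x+1)\eta.
\]
Both functions have a numerator of degree at most three and a
denominator of degree at most one. If $F\equiv0$, then
$\xi\not\equiv0$, and $G\equiv0$ because it has $n-1$ zeros. Then $R=S$
and all $g_k$ equal $1$, contrary to \eqref{eq:gk}.

So $g=G/F$ is a rational function of degree at most four, and
$g(k)=g_k$ for $1\le k<n$ with at most three exceptions. The functions
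$Sg^+$ and $Rg$ have degree at most five and agree at no fewer than
$n-8>10$ integers, so they are equal. This identity propagates
$g(k)=g_k$ to all $0\le k\le n$. The last relation in \eqref{eq:gk}
then holds for $g$ at $n+1$ points, hence identically. Thus
\begin{equation}\label{eq:g}
  g(0)=1,\qquad Sg^+=Rg,\qquad g(x)\,\overline g(n-x)=|\delta_n|^{-2}.
\end{equation}

\emph{Step 2: removal of the common factor.}
Write $g=U/W$ in lowest terms. By \eqref{eq:g},
$|g(\infty)|=1/|\delta_n|$, so $U$ and $W$ have the same degree $d\le4$
and different leading coefficients. Since $g(0)=1$,
\[
  U-W=xV,\qquad \deg V=d-1\ge0,
\]
and the polynomials $U,W,V$ are pairwise coprime. Define nonzero
numbers $\gamma_k$, $0\le k\le n$, and a rational function $\Gamma$ by
\[
  u_k=\gamma_kU(k),\qquad w_k=\gamma_kW(k),\qquad \Gamma=RU/U^+.
\]
Then $\gamma_{k+1}=\Gamma(k)\gamma_k$, and
\begin{equation}\label{eq:three}
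  \Gamma\,\frac{U^+}{U}=R,\qquad \Gamma\,\frac{W^+}{W}=S,\qquad
  \Gamma\,\frac{V^+}{V}=\frac\eta\xi.
\end{equation}
The second identity restates $Sg^+=Rg$. For the third, rewrite $Fg=G$
as $x\xi S(g^+-1)=(x+1)\eta(g-1)$ and insert $g-1=xV/W$. The result is
$\xi\Gamma V^+=\eta V$, which also shows that $\xi\eta\not\equiv0$.

\emph{Step 3: $V$ is constant.}
If $\Gamma$ were a constant $\zeta$, then $\gamma_k=\gamma_0\zeta^k$.
By \eqref{eq:diff}, both $\Phi_n=\sum\binom nk\gamma_kU(k)z^k$ and
$\delta_n\Phi_n^*=\sum\binom nk\gamma_kW(k)z^k$ would vanish at
$-1/\zeta$, which is impossible. So $\Gamma$ is not constant. By
\eqref{eq:three} and Lemma~\ref{lem:count}, one of $U,W,V$ is constant.
Hence $d=1$ and $\Gamma=\eta/\xi$.

\emph{Step 4: identification of $\Phi_{n-1}$.}
Put $\ell=n-1$. By the last identity in \eqref{eq:g},
$\overline U(n-x)$ is a constant multiple of $W(x)$. The relation
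$w_k=\delta_n\overline{u_{n-k}}$ then shows that
$\gamma_k/\overline{\gamma_{n-k}}$ does not depend on $k$. Taking
ratios of consecutive terms gives
\[
  \Gamma(x)\,\overline\Gamma(\ell-x)=1
\]
at $x=0,\dots,\ell$, and so identically. In particular $\eta/\xi$ has
modulus one at infinity, which forces $\theta=z(1-z)$. Let $-q$ be the
zero of $\Gamma$; here $q\ne0$ because $\Gamma(0)=\gamma_1/\gamma_0$.
The same identity places the pole at $\ell+\overline q$. Thus
$\eta=-(x+q)$ and $\xi=x-\ell-\overline q$, that is,
\[
  b_\ell=q+2-\ell,\qquad c_\ell=1-\ell-\overline q,\qquad
  \lambda_\ell=\ell(q+1).
\]
Let $L=\Phi_\ell'(1)/\Phi_\ell(1)$. At $z=1$, equation \eqref{eq:DE}
gives $(2\re q+1)L=\ell(q+1)$, whence
\[
  (2\re q+1)\bigl(\re L-\tfrac\ell2\bigr)=\tfrac\ell2.
\]
The zeros of $\Phi_\ell$ lie in $\mathbb D$, so $\re L>\ell/2$, and
therefore $\re q>-\frac12$. At degree $\ell$, \eqref{eq:rec} now reads
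\begin{equation}\label{eq:recP}
  (k+q+1)\,u_{\ell,k}=(\overline q+\ell-1-k)\,u_{\ell,k+1},
  \qquad 0\le k<\ell.
\end{equation}
Its only solution with $u_{\ell,\ell}=1$ is the one in \eqref{eq:P}.
\end{proof}

\subsection{Classification and admissible coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{eq:DE} for $n\ge N_0$. Proposition~\ref{prop:H} gives
$\theta\ne1$. If $\delta_n=0$ for all $n\ge1$, then $\Phi_n=z^n$ and
$\mu$ is Lebesgue measure. If some but only finitely many of these
numbers are nonzero, Proposition~\ref{prop:finite} applies.

Otherwise, Lemma~\ref{lem:regular} and Proposition~\ref{prop:rigid}
give $\theta=z(1-z)$ and arbitrarily large $\ell$ with
$\Phi_\ell=P_\ell^{(q)}$, where $q$ might depend on $\ell$. Applying
\eqref{eq:inv} to $\mu$ and to $\nu_q$ gives $\Phi_j=P_j^{(q)}$ for all
$j\le\ell$. In particular $\delta_1=\overline q/(q+1)$, so
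\[
  q=\frac{|\delta_1|^2+\overline{\delta_1}}{1-|\delta_1|^2}
\]
is independent of $\ell$. Hence $\mu=\nu_q$.

For the converse and the list of coefficients, we solve \eqref{eq:rec}
for $b_n,c_n$, with $\Phi_n$ taken from the table. For $n=1$ it reads
$c_1=-b_1\delta_1$. Let $n\ge2$.
\begin{itemize}
\item If $\Phi_n=z^n$, the only condition is $\xi_n(n-1)=0$, that is,
$c_n=\theta_1(1-n)$.

\item If $\Phi_n=z^{n-1}(z-a)$ and $\theta_1=1$, the conditions are
$\xi_n(n-2)=0$ and $\xi_n(n-1)=-(a/n)\eta_n(n-1)$. They say that
$c_n=2-n$ and $b_n=n/a+2\theta_2(n-1)$.

\item If $\Phi_n=z^{n-m}(z^m-a)$ and $\theta=z^2$, some $k$ has
$u_k=0\ne u_{k+1}$, so $c_n=0$. What remains is $\eta_n(n-m)=0$, that
is, $b_n=2n-m-1$.

\item If $\Phi_n=P_n^{(q)}$ and $\theta=z(1-z)$, the tabulated values
turn \eqref{eq:rec} into \eqref{eq:recP} with $\ell=n$, so they are a
solution. It is unique because the equations $k=0,1$ form a linear
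system for $(b_n,c_n)$ with determinant $u_0u_2-u_1^2\ne0$. Indeed,
$u_{k+1}/u_k=(k+q+1)/(\overline q+n-1-k)$ is injective in $k$, since
$n+2\re q\ne0$.
\end{itemize}
Thus each pair in the table satisfies \eqref{eq:DE} in all positive
degrees, with exactly the stated coefficients.
\end{proof}

\section{Concluding remarks: other leading coefficients}\label{sec:final}

An invertible affine change of variable, applied to the equation and
the measure together, preserves both orthogonality and the form of
\eqref{eq:DE}. Theorem~\ref{thm:main} therefore also covers the affine
equivalents considered in~\cite{BM}.

The position of the zeros of $\theta$ relative to the circle is,
however, a real hypothesis. For $0<|a|<1$, the measure proportional to
$|e^{i\varphi}-a|^{-4}\,d\varphi$ has $\Phi_n=z^{n-2}(z-a)^2$ for
$n\ge2$. Differentiating
\[
  z(z-a)\Phi_n'=\bigl(nz-(n-2)a\bigr)\Phi_n
\]
gives an equation \eqref{eq:DE} with $\theta=z(z-a)$, although this
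measure is not in Table~\ref{tab:main}. Such configurations lie outside
Theorem~\ref{thm:main}, and we do not classify them here.

\begin{thebibliography}{99}

\bibitem{Askey}
R.~Askey, Discussion of Szeg\H{o}'s paper ``Beitr\"age zur Theorie der
Toeplitzschen Formen'', in \emph{G\'abor Szeg\H{o}: Collected Papers},
Vol.~1, Birkh\"auser, Boston, 1982.

\bibitem{Bochner}
S.~Bochner, \"Uber Sturm--Liouvillesche Polynomsysteme,
\emph{Math. Z.} \textbf{29} (1929), 730--736.

\bibitem{BM}
J.~A. Borrego--Morell, The classification of orthogonal polynomials on
the unit circle satisfying a linear second-order differential equation
with varying polynomial coefficients, arXiv:2611.37189 (2026).

\bibitem{BM2}
J.~A. Borrego--Morell, Higher-order Bochner problems on the unit
circle: Hessenberg--CMV equivalence and third-order families,
arXiv:2612.29077 (2026).

\bibitem{BMSR}
J.~Borrego--Morell and A.~Sri Ranga, Orthogonal polynomials on the unit
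circle satisfying a second-order differential equation with varying
polynomial coefficients, \emph{Integral Transforms Spec. Funct.}
\textbf{28} (2017), 39--55.

\bibitem{IKLT}
K.~Ishizaki, R.~Korhonen, N.~Li and K.~Tohge, Mason's theorem with a
difference radical, arXiv:1806.00209 (2018).

\bibitem{PWZ}
M.~Petkov\v{s}ek, H.~S. Wilf and D.~Zeilberger, \emph{$A=B$},
A~K Peters, Wellesley, MA, 1996.

\bibitem{Simon}
B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part~1:
Classical Theory}, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{SR}
A.~Sri Ranga, Szeg\H{o} polynomials from hypergeometric functions,
\emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 4259--4270.

\bibitem{VP}
M.~Voorhoeve and A.~J. van der Poorten, Wronskian determinants and the
zeros of certain functions, \emph{Indag. Math.} \textbf{37} (1975),
417--424.

\end{thebibliography}

\end{document}
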